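\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\slr}{\sigma_{lr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Closed Similarity Orbits of Arbitrary Operators]{Closed Similarity Orbits of Arbitrary Operators in Purely Infinite C$^*$-Algebras}
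\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46L05; Secondary: 47A58, 46L80}
\keywords{purely infinite C$^*$-algebra, closed similarity orbit, nilpotent operator, type III factor}

\begin{abstract}
We determine the norm closure of the similarity orbit of every element of a unital, simple, purely infinite C$^*$-algebra. No normality, separability, nuclearity, or restriction on K-theory is assumed. This extends Skoufranis's theorem on pairs of normal operators and the theorem of Apostol, Herrero, and Voiculescu for the Calkin algebra. We also compute the distance from an arbitrary operator to the nilpotent operators, to the algebraic operators, and to the similarity orbit of any operator whose resolvent has no poles.
\end{abstract}

\maketitle

\section{Introduction}

For an element $A$ of a unital C$^*$-algebra $\fA$, let $\cS(A)$ be the set of all $VAV^{-1}$ with $V\in\fA$ invertible. Describing the norm closure of $\cS(A)$ is a basic problem in the approximation of operators. On Hilbert space, normal operators were treated by Barr\'{\i}a and Herrero \cite{BH}, and the closely related closure of the nilpotent operators was found by Apostol, Foia\c{s}, and Voiculescu \cite{AFV}. This work culminated in the Similarity Orbit Theorem of Apostol, Herrero, and Voiculescu, one form of which describes $\overline{\cS(A)}$ for every element of the Calkin algebra (see \cite[Theorem 2]{AHV} and \cite[Theorem 9.3]{AFHV}).

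The Calkin algebra is simple and purely infinite, as are the Cuntz algebras and the type III factors with separable predual. For this whole class Skoufranis solved the problem when both operators are normal.

\begin{thm}[{\cite[Theorem 4.2]{Sk1}}]\label{normal}
Let $M$ and $N$ be normal elements of a unital, simple, purely infinite C$^*$-algebra. Then $N\in\overline{\cS(M)}$ exactly when the following hold: $\sigma(M)$ is contained in $\sigma(N)$ and meets each of its components; each component containing a cluster point of $\sigma(N)$ contains a cluster point of $\sigma(M)$; $[\lambda-M]_1=[\lambda-N]_1$ for $\lambda\notin\sigma(N)$; and the spectral projections of $M$ and $N$ for each clopen subset of $\sigma(N)$ are Murray-von Neumann equivalent.
\end{thm}

Skoufranis also identified the normal limits of nilpotent operators in these algebras and computed the distance from a projection to the nilpotents \cite{Sk2}. For non-normal operators, Aznay, Chabbabi, and Zariouh \cite{ACZ} recently showed that in any C$^*$-algebra the distance to the nilpotents is at most the spectral radius. To our knowledge, neither the closure of the nilpotents nor the closure of a general similarity orbit has been described even in $\mathcal{O}_2$ or in a type III factor.

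Our main result, Theorem \ref{main}, removes normality from both operators in Theorem \ref{normal}. It gives necessary and sufficient conditions for $B\in\overline{\cS(A)}$, for any two elements of any unital, simple, purely infinite C$^*$-algebra. The conditions concern one-sided invertibility, $K_1$-classes, $K_0$-classes of Riesz idempotents, polynomial identities, and one further $K_0$-class attached to certain poles of the resolvent. The last invariant gives no information for normal operators or in the Calkin algebra. The Hilbert space theory relies on Voiculescu's non-commutative Weyl-von Neumann Theorem. We work instead with rational operator-valued functions, and we use a special case of Theorem \ref{normal}.

Section \ref{sec:summand} shows that two operators with the same invariants outside a finite union of discs have the same closed similarity orbit once a normal operator with that union as spectrum is added to each. The central step, Lemma \ref{small}, converts a uniformly small rational function into a perturbation of small norm.

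Section \ref{sec:distance} produces the required normal summands. This gives an exact formula for $\dist(B,\cS(A))$ whenever the resolvent of $A$ has no poles (Theorem \ref{distance}), in the spirit of the Hilbert space formulas of \cite{He} and \cite[Chapter 12]{AFHV}.

Section \ref{sec:orbits} treats poles and completes the classification. It ends by computing the distance from any operator to the nilpotent operators and to the algebraic operators.

\section{Similarity Orbits of Operators with a Normal Summand}
\label{sec:summand}

The goal of this section is Theorem \ref{core}. We first fix notation for the paper.

Throughout, $\fA$ is a unital, simple, purely infinite C$^*$-algebra. For a unital Banach algebra $\mathfrak{B}$, let $\mathfrak{B}^{-1}$ be its invertible group and $\mathfrak{B}^{-1}_0$ the component of the identity. A \emph{module} is a right Hilbert module $\cE=P\fA^n$, where $P\in\mathcal{M}_n(\fA)$ is a projection. Maps between modules are matrices over $\fA$, and an \emph{operator} on $\cE$ is an element of $\cL(\cE):=P\mathcal{M}_n(\fA)P$. The kernel and range of a map with closed range are orthogonal summands. We use the following standard facts freely (see \cite{Cu}, \cite{Zh}, and \cite[Chapter 4]{Ro}).
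\begin{itemize}
\item If $\cE\neq0$ then $\cL(\cE)$ is unital, simple, purely infinite, and of real rank zero, and $\cL(\cE)^{-1}/\cL(\cE)^{-1}_0=K_1(\fA)$.
\item Each element of $K_0(\fA)$ is the class of a non-zero module, which is unique up to a unitary. Every module embeds as a proper orthogonal summand of every non-zero module.
\item If $T$ is a non-zero operator and $\cF$ is a module, then $UTV=I_\cF$ for some maps $U$ and $V$.
\end{itemize}
Fix a non-zero module $\cH$ with $[\cH]_0=0$. Thus $\cH^2\cong\cH$.

We write $A\sim B$ for similarity and $A\sim_{au}B$ for approximate unitary equivalence, allowing the modules to differ. We write $A\dg B$ if $B$ is a norm limit of operators similar to $A$. This relation is transitive and respects direct sums. Conjugation by $tI\oplus I$ with $t\to0$ shows that
\[
\mat{A&C\\0&B}\dg A\oplus B.
\]

Every operator is of one of four \emph{types}: invertible, only left invertible, only right invertible, or neither left nor right invertible. The first three types are open conditions. Let $\slr(A)$ be the intersection of the left and right spectra of $A$. This compact set contains $\partial\sigma(A)$.

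\begin{defn}\label{agree}
Let $X\subseteq\bC$ be compact. Operators $A$ and $B$ with $\slr(A)\cup\slr(B)\subseteq X$ \emph{agree off $X$} if
\begin{enumerate}
\item $\lambda-A$ and $\lambda-B$ have the same type for $\lambda\notin X$,
\item $[\lambda-A]_1=[\lambda-B]_1$ for $\lambda\notin X\cup\sigma(B)$, and
\item for each Jordan curve missing $X\cup\sigma(B)$, the Riesz idempotents of $A$ and $B$ for the inside of the curve have the same class in $K_0(\fA)$.
\end{enumerate}
\end{defn}

This is an equivalence relation which respects similarity. If $(A_t)$ is a continuous path with $\slr(A_t)\subseteq X$ for all $t$, then its endpoints agree off $X$, since all of the data are locally constant in $t$.

Call an operator \emph{null diagonal} if it is unitarily equivalent to $\bigoplus_{j=1}^n\zeta_jI_\cH$ for some scalars $\zeta_j$. For a non-empty compact set $X$, let $N_X$ denote any normal operator with spectrum $X$ that is a limit of null diagonal operators. One exists, because $\cL(\cH)$ contains a unital copy of $\mathcal{O}_2$ and hence of the continuous functions on the Cantor set. Its resolvents and Riesz idempotents have trivial K-theory classes.

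If $F\subseteq X$ is a finite $\epsilon$-net, then splitting copies of $\cH$ and moving eigenvalues places $N_X$ within $3\epsilon$ of a null diagonal operator with spectrum $F$. Hence $N_X$ is unique up to $\sim_{au}$. In particular
\begin{equation}\label{eq:au}
N_X\oplus N_X\sim_{au}N_X\sim_{au}N_X\oplus D
\end{equation}
for every null diagonal $D$ with $\sigma(D)\subseteq X$. If $X$ is a finite union of closed discs and the compact set $Y\subseteq X$ has infinitely many points in each component of $X$, then Theorem \ref{normal} gives
\begin{equation}\label{eq:sk}
N_Y\dg N_X.
\end{equation}

We will also need to realize states by compressions.

\begin{lem}\label{excise}
Let $\cE$ and $\cF$ be non-zero modules, let $\varphi_1,\ldots,\varphi_n$ be states on $\cL(\cE)$, let $\mathcal{C}\subseteq\cL(\cE)$ be compact, and let $\epsilon>0$. There are isometries $S_j:\cF\to\cE$ with orthogonal ranges such that $\|S_i^*CS_j-\delta_{ij}\varphi_j(C)I_\cF\|<\epsilon$ for all $C\in\mathcal{C}$ and all $i,j$.
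\end{lem}
\begin{proof}
By \cite[Proposition 1.7]{KP}, a nuclear, unital, completely positive map from a unital, simple, purely infinite C$^*$-algebra to itself is a pointwise limit of maps $C\mapsto S^*CS$ with $S$ an isometry. Choose isometries $T_j:\cF\to\cE$ with orthogonal ranges, apply this result to
\[
C\mapsto\sum_j\varphi_j(C)T_jT_j^*+\varphi_1(C)\Big(I-\sum_jT_jT_j^*\Big),
\]
and let $S_j:=ST_j$.
\end{proof}

For the next four lemmas, fix a finite union $X$ of closed discs and let $N:=N_X$. Also fix a smoothly bounded open set $\Omega$ whose closure lies in the interior of $X$. Thus $\partial\Omega$ consists of finitely many disjoint Jordan curves. Let $\equiv$ be the equivalence relation generated by similarity and by
\[
\mat{A&C\\0&\zeta I_\cH}\equiv A\equiv\mat{\zeta I_\cH&C'\\0&A}
\]
for all $\zeta\in X$ and all $C,C'$. These extensions do not affect closed similarity orbits in the presence of $N$.

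\begin{lem}\label{absorb}
If $A\equiv B$ and no component of $X$ is contained in $\slr(A)$, then $A\oplus N\dg B\oplus N$.
\end{lem}
\begin{proof}
The set $Z:=X\setminus\slr(A)$ is relatively open, so it has infinitely many points in each component of $X$. A generating step changes $\slr$ in at most one point, so the hypothesis holds throughout the class of $A$. By taking adjoints, it suffices to consider $\widehat{A}=\smat{A&C\\0&\zeta I_\cH}$ and prove that $\widehat{A}\oplus N\dg A\oplus N\dg\widehat{A}\oplus N$. The first relation follows from \eqref{eq:au}. For the second, let $\cE$ be the module of $A$.

If $A-\zeta$ is right invertible, solve $(A-\zeta)R=C$. Conjugation by $\smat{I&R\\0&I}$ gives $\widehat{A}\sim A\oplus\zeta I_\cH$, and \eqref{eq:au} applies.

Suppose $A-\zeta$ is left invertible, and translate so that $\zeta=0$. Choose a non-unitary isometry $S:\cE\to\cH$. For $\delta>0$ let $A_\delta$ be the operator on $\cE\oplus\cH\oplus\cH$ whose first row is $\Pi:=(A,\,C,\,\delta S^*)$ and whose other rows vanish. Then $\Pi$ is surjective, $\Pi A_\delta=A\Pi$, and $A_\delta$ vanishes on $\ker\Pi$. This kernel is non-zero and has class zero. Therefore
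\[
A_\delta\sim\mat{0_\cH&*\\0&A}\sim0_\cH\oplus A,
\]
where the second similarity uses a left inverse of $A$. Letting $\delta\to0$ gives $A\oplus0_\cH\dg\widehat{A}\oplus0_\cH$, and again \eqref{eq:au} applies. This settles the case $\zeta\in Z$.

Now let $\zeta\in X$ be arbitrary. By \eqref{eq:sk} with $Y=\overline{Z}$, the operator $\zeta I_\cH\oplus N$ is a limit of operators similar to null diagonal operators $D$ with $\sigma(D)\subseteq Z$. So $\widehat{A}\oplus N$ is a limit of operators similar to ones of the form $A'=\smat{A&*\\0&D}$. Adjoining the distinct eigenvalues of $D$ one at a time, the previous cases give $A\oplus N\dg A'\oplus N$. Hence $A\oplus N\dg\widehat{A}\oplus N\oplus N\sim_{au}\widehat{A}\oplus N$.
\end{proof}

To verify the relation $\equiv$ we borrow the language of realization theory (see \cite{BGK}).

\begin{defn}
An operator is \emph{null triangular} if it acts on the zero module or is similar to an upper triangular matrix with diagonal entries $\zeta_jI_\cH$, $\zeta_j\in X$. A \emph{system} over $\cE$ is an operator $\mathbf{A}=\smat{A_0&U\\V&T}$ with $A_0\in\cL(\cE)$ and $T$ null triangular. Its \emph{function} is
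\[
F(\lambda):=\lambda-A_0-U(\lambda-T)^{-1}V.
\]
An \emph{elementary function} has the form $I+(\lambda-\zeta)^{-1}PC(I-P)$, where $\zeta\in\Omega$, $C\in\cL(\cE)$, and $P\in\cL(\cE)$ is a projection.
\end{defn}

\begin{lem}\label{systems}
\begin{enumerate}
\item If two systems $\mathbf{A}_1$ and $\mathbf{A}_2$ have the same function, then $\mathbf{A}_1\equiv\mathbf{A}_2$.
\item If $F$ is the function of $\mathbf{A}$ and $G$ is elementary, then each of $GF$ and $FG$ is the function of a system $\mathbf{A}'\equiv\mathbf{A}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an isometry $S:\cE\to\cH$.

(1) Expanding at infinity, we may write $\mathbf{A}_i=\smat{A_0&U_i\\V_i&T_i}$ with $U_1T_1^kV_1=U_2T_2^kV_2$ for all $k\geq0$. Choose a polynomial $q$ with all roots in $X$ that annihilates $T_1$ and $T_2$. Multiplication by $z$ on $(\bC[z]/(q))\otimes\cH$ is a null triangular operator $T_0$. Define
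\[
V_0x:=1\otimes Sx,\qquad\Phi_i(p\otimes y):=p(T_i)V_iS^*y.
\]
Then $\Phi_iV_0=V_i$, $\Phi_iT_0=T_i\Phi_i$, and $U_0:=U_i\Phi_i$ does not depend on $i$. Let
\[
\widehat{\mathbf{A}}_i:=\mat{A_0&U_0&U_i\\V_0&T_0&0\\0&0&T_i},\qquad\Pi_i:=\mat{I&0&0\\0&\Phi_i&I}.
\]
Deleting the last row and column shows that $\widehat{\mathbf{A}}_1\equiv\widehat{\mathbf{A}}_2$. The map $\Pi_i$ is surjective, $\Pi_i\widehat{\mathbf{A}}_i=\mathbf{A}_i\Pi_i$, and the restriction of $\widehat{\mathbf{A}}_i$ to $\ker\Pi_i=\{(0,y,-\Phi_iy)\}$ is similar to $T_0$. Thus $\widehat{\mathbf{A}}_i\sim\smat{T_0&*\\0&\mathbf{A}_i}\equiv\mathbf{A}_i$.

(2) Write $G=I+(\lambda-\zeta)^{-1}W_1W_2$ with $W_1:=PCS^*$ and $W_2:=S(I-P)$, so that $W_2W_1=0$. Conjugation by $(x,y,z)\mapsto(x,y,z+W_2x)$ gives
\[
\mathbf{A}\equiv\mat{A_0&U&-W_1\\V&T&0\\0&0&\zeta I_\cH}\sim\mat{A_0-W_1W_2&U&-W_1\\V&T&0\\W_2(\zeta-A_0)&-W_2U&\zeta I_\cH}.
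\]
The lower right $2\times2$ corner of the last matrix is null triangular. So this matrix is a system, and its function is
\[
F(\lambda)+W_1W_2+\frac{W_1W_2}{\lambda-\zeta}\big(\zeta-A_0-U(\lambda-T)^{-1}V\big)=G(\lambda)F(\lambda).
\]
The assertion for $FG$ follows by taking adjoints.
\end{proof}

A rational function that is small on $\partial\Omega$ may have very large residues. Nevertheless it has a realization with $U$ and $V$ small and $T$ almost diagonal.

\begin{lem}\label{small}
Let $R$ be a rational $\cL(\cE)$-valued function with poles in $\Omega$ and $R(\infty)=0$, and let $\eta>0$. Then $R(\lambda)=U(\lambda-T)^{-1}V$, where $T$ is null triangular, $\|T-D\|\leq\eta$ for some null diagonal $D$ with $\sigma(D)\subseteq X$, and
\[
\|U\|^2,\ \|V\|^2\leq\eta+\frac{\operatorname{length}(\partial\Omega)}{2\pi}\sup_{\zeta\in\partial\Omega}\|R(\zeta)\|.
\]
\end{lem}
\begin{proof}
Consider the vector space of functions that can be written as finite sums
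\begin{equation}\label{eq:sum}
\sum_iC_i\prod_{j=0}^{k_i}(\lambda-\zeta_{ij})^{-1},\qquad C_i\in\cL(\cE),\quad\zeta_{ij}\in\operatorname{int}X.
\end{equation}
The infimum of $\sum_i\eta^{-k_i}\|C_i\|$ over all such representations defines a seminorm $\nu$. By the Hahn-Banach Theorem there is a linear functional $\psi$ with $|\psi|\leq\nu$ and $\psi(R)=\nu(R)$.

For $C\in\cL(\cE)$ and $\zeta\in\operatorname{int}X$ let $e_k(\zeta)$ be the function $\lambda\mapsto C(\lambda-\zeta)^{-k}$. Two applications of the resolvent identity show that
\[
\frac{e_k(\zeta')-e_k(\zeta)}{\zeta'-\zeta}-ke_{k+1}(\zeta)
\]
is $\zeta'-\zeta$ times a sum of $k(k+1)/2$ functions, each of seminorm at most $\eta^{-k-1}\|C\|$. Therefore $h_C(\zeta):=\psi(e_1(\zeta))$ is analytic on $\operatorname{int}X$, with $h_C^{(k)}(\zeta)=k!\,\psi(e_{k+1}(\zeta))$. Moreover $h_C(\zeta)$ is linear in $C$ and $|h_C(\zeta)|\leq\|C\|$. Cauchy's formula, applied to each partial fraction of $R$, now gives
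\[
\nu(R)=\psi(R)=\frac{1}{2\pi i}\int_{\partial\Omega}h_{R(\zeta)}(\zeta)\,d\zeta\leq\frac{\operatorname{length}(\partial\Omega)}{2\pi}\sup_{\partial\Omega}\|R\|.
\]

Choose a representation \eqref{eq:sum} of $R$ with $\sum_ic_i\leq\nu(R)+\eta$, where $c_i:=\eta^{-k_i}\|C_i\|>0$. Let $T_i$ be the matrix on $\cH^{k_i+1}$ with diagonal entries $\zeta_{ij}$, superdiagonal entries $\eta$, and all other entries zero. The upper right entry of $(\lambda-T_i)^{-1}$ is $\eta^{k_i}\prod_j(\lambda-\zeta_{ij})^{-1}$. Fix an isometry $S:\cE\to\cH$ and let
\[
U_i:=\big(c_i^{-1/2}\eta^{-k_i}C_iS^*,0,\ldots,0\big),\qquad V_i:=\big(0,\ldots,0,c_i^{1/2}S\big)^t.
\]
Both have norm $c_i^{1/2}$. Take $T:=\bigoplus_iT_i$, let $D$ be its diagonal, and let $U$ and $V$ be the row $(U_i)$ and the column $(V_i)$.
\end{proof}

The next lemma is where the invariants of Definition \ref{agree} are used.

\begin{lem}\label{runge}
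Suppose $\cE\neq0$ and $A,B\in\cL(\cE)$ agree off a compact subset of $\Omega$. Then $\lambda-B$ is a uniform limit on $\partial\Omega$ of functions $G_1(\lambda)(\lambda-A)G_2(\lambda)$, where $G_1$ and $G_2$ are finite products of elementary functions.
\end{lem}
\begin{proof}
Let $L$ be the complement of $\Omega$ in the Riemann sphere. Let $\cR(L)$ be the uniform closure on $L$ of the $\cL(\cE)$-valued functions analytic near $L$. It is the direct sum of the algebras $\cR(L')$ over the finitely many components $L'$ of $L$. We first find $G_1,G_2\in\cR(L)^{-1}_0$ with
\begin{equation}\label{eq:equiv}
G_1(\lambda)(\lambda-A)G_2(\lambda)=\lambda-B,\qquad G_1(\infty)=G_2(\infty)=I.
\end{equation}
We may work on one component $L'$, on which the common type of $\lambda-A$ and $\lambda-B$ is constant.

Suppose these operators are invertible, as they must be if $\infty\in L'$. Let $G_1:=(\lambda-B)(\lambda-A)^{-1}$ and $G_2:=I$. We must show that $G_1\in\cR(L')^{-1}_0$. The complement of $L'$ in the sphere is a disjoint union of Jordan domains $O_1,\ldots,O_m$. Choose finite points $\lambda_0\in L'$ and $\zeta_j\in O_j$, and conformal maps $\theta_j$ from $O_j$ onto the unit disc with $\theta_j(\zeta_j)=0$. For $0\leq t\leq1$ define $f_t:=\theta_j^{-1}\circ(t\theta_j)$ on $O_j$ and $g_t:=1/(\lambda_0-f_t)$. The function $g_t$ is analytic near $\sigma(A)$. Since $f_t$ takes no value in $L'$, the Spectral Mapping Theorem shows that
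\[
(\lambda-\zeta_1)^{-1}\big(I+(\lambda-\lambda_0)g_t(A)\big)
\]
is a path in $\cR(L')^{-1}$. It joins $(\lambda-\zeta_1)^{-1}(\lambda-A)(\lambda_0-A)^{-1}$ to
\[
\prod_{j=1}^m(\chi_jP_j+I-P_j),\qquad\chi_j(\lambda):=\frac{\lambda-\zeta_j}{(\lambda-\zeta_1)(\lambda_0-\zeta_j)},
\]
where $P_j$ is the Riesz idempotent of $A$ for $O_j$.

For an idempotent $P$ let $\beta_j(P)$ be the class of $\chi_jP+I-P$ in $\cR(L')^{-1}/\cR(L')^{-1}_0$. Idempotents other than $0$ and $I$ with the same $K_0$-class are homotopic, and $\beta_j$ takes orthogonal sums to products. So on these idempotents $\beta_j$ is given by a homomorphism on $K_0(\fA)$. The same homomorphism gives $\beta_j(0)$ and $\beta_j(I)=\beta_j(P)\beta_j(I-P)$. Hence the component of $(\lambda-\zeta_1)^{-1}(\lambda-A)$ is determined by $[\lambda_0-A]_1$ and the classes $[P_j]_0$. These data are the same for $B$, so $G_1\in\cR(L')^{-1}_0$.

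Suppose next that $\lambda-A$ and $\lambda-B$ are only left invertible on $L'$. The projections $Q_A(\lambda)$ and $Q_B(\lambda)$ onto the orthogonal complements of their ranges are non-zero and form a compact set. Averaging finitely many states gives a state that is bounded away from zero on this set. By Lemma \ref{excise} there is an isometry $S\in\cL(\cE)$ such that $S^*Q_A(\lambda)S$ and $S^*Q_B(\lambda)S$ are invertible for all $\lambda\in L'$. Let
\[
F_t(\lambda):=(1-t)(\lambda-A)+tS,\qquad0\leq t\leq1.
\]
Since $S^*Q_A(\lambda)F_t(\lambda)=tS^*Q_A(\lambda)S$, every $F_t(\lambda)$ is left invertible.

By an argument of Allan \cite{Al}, $F_t$ is then left invertible in $\cR(L')$. Indeed, suppose it lies in a maximal left ideal $\mathcal{I}$. The central function $\lambda$ acts on the simple Banach module $\cR(L')/\mathcal{I}$ as a scalar $\mu\in L'$. Then $\mathcal{I}$ contains $\lambda-\mu$, and so it contains the left invertible constant $F_t(\mu)$, which is absurd.

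If $HF=I$ and $F'$ is close to $F$, then $F'=(I+(F'-F)H)F$. So a path of left invertible elements stays in one orbit under left multiplication by $\cR(L')^{-1}_0$. Thus $\lambda-A$, and likewise $\lambda-B$, lies in the orbit of $S$. This gives \eqref{eq:equiv} on $L'$ with $G_2=I$. The right invertible case is symmetric.

It remains to show that $G_1$ and $G_2$ belong to the closure $\Gamma$ in $\cR(L)^{-1}$ of the products of elementary functions. This is a group, as inverses of elementary functions are elementary. By the Lie-Trotter formula,
\[
\mathfrak{g}:=\{h\in\cR(L)\mid\exp(th)\in\Gamma\text{ for all }t\in\bC\}
\]
is a closed subspace. It contains $(\lambda-\zeta)^{-1}PC(I-P)$ for $\zeta\in\Omega$.

The operators $PC(I-P)$ span a dense subspace of $\cL(\cE)$. Indeed, a bounded functional $\tau$ that annihilates them satisfies $\tau(PC)=\tau(CP)$, so it is tracial by real rank zero. Each projection $P$ has $n$ orthogonal copies, so $n|\tau(P)|\leq\|\tau\|$ for all $n$, and hence $\tau=0$. Approximating Cauchy integrals by Riemann sums, we conclude that $\mathfrak{g}$ contains every $h\in\cR(L)$ with $h(\infty)=0$.

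Finally, a path $(H_t)$ from $I$ to $G_i$ in $\cR(L)^{-1}$ may be replaced by $(H_tH_t(\infty)^{-1})$. Subdividing this path writes $G_i$ as a product of exponentials of functions vanishing at infinity. Hence $G_i\in\Gamma$.
\end{proof}

\begin{thm}\label{core}
Let $X$ be a finite union of closed discs, and let $A$ and $B$ be operators on non-zero modules that agree off $X$. Then $A\oplus N_X\dg B\oplus N_X$.
\end{thm}
\begin{proof}
Definition \ref{agree}(3) for a large circle allows us to assume that $A$ and $B$ act on the same module. If $X'$ is obtained by slightly enlarging the discs, then $N_X\dg N_{X'}$ by \eqref{eq:sk}, and $N_{X'}$ can be chosen close to $N_X$. So we may also assume that $A$ and $B$ agree off a compact subset of $\operatorname{int}X$. Choose $\Omega$ as above containing this subset.

Let $\epsilon>0$. The operator $A$ is itself a system with function $\lambda-A$. By Lemmas \ref{runge} and \ref{systems}(2), there is a system $\mathbf{A}\equiv A$ whose function $\lambda-A_0-R(\lambda)$ is as close to $\lambda-B$ on $\partial\Omega$ as we wish. Here $R$ has its poles in $\Omega$ and $R(\infty)=0$. By the maximum principle, $B-A_0-R(\lambda)$ is also small at infinity. So $\|B-A_0\|$ and $\sup_{\partial\Omega}\|R\|$ are as small as we wish.

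Lemma \ref{small} therefore gives a system $\mathbf{B}$ with the same function as $\mathbf{A}$ such that $\|\mathbf{B}-B\oplus D\|<\epsilon$, where $D$ is null diagonal and $\sigma(D)\subseteq X$. By Lemmas \ref{systems}(1) and \ref{absorb}, $A\oplus N_X\dg\mathbf{B}\oplus N_X$. By \eqref{eq:au}, a unitary conjugate of $\mathbf{B}\oplus N_X$ is within $2\epsilon$ of $B\oplus N_X$.
\end{proof}

\section{Distance to Similarity Orbits}
\label{sec:distance}

To apply Theorem \ref{core} we must obtain a summand $N_X$ from $B$ by a perturbation, and from $A$ by a limit of similarities. The size of the perturbation is governed by the following sets, whose Hilbert space counterparts appear in \cite[Chapter 12]{AFHV}.

\begin{defn}
For an operator $T$ on a non-zero module let $m(T):=\min\sigma(|T|)$. For $\gamma\geq0$ let
\[
\Delta_\gamma(B):=\{\lambda\in\bC\mid m(\lambda-B)\leq\gamma\text{ and }m((\lambda-B)^*)\leq\gamma\}.
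\]
An \emph{$\epsilon$-cover} of a compact set is a finite union of closed discs of radius $\epsilon$ whose centres lie in the set and whose interiors cover it. A \emph{pole} of $A$ is a pole of its resolvent.
\end{defn}

The set $\Delta_\gamma(B)$ is compact and $\Delta_0(B)=\slr(B)$. If $\|T-B\|\leq\gamma$ then $\slr(T)\subseteq\Delta_\gamma(B)$. Applying this along a line segment, we see that
\begin{equation}\label{eq:segment}
\|T-B\|\leq\gamma\quad\Longrightarrow\quad T\text{ and }B\text{ agree off }\Delta_\gamma(B).
\end{equation}

Fix a free ultrafilter $\omega$ on $\mathbb{N}$. The norm ultrapower $\fA_\omega$ is unital, simple, and purely infinite \cite[Proposition 6.2.6]{Ro}. Modules and operators over $\fA$ may be regarded as being over $\fA_\omega$. This preserves types, the sets $\Delta_\gamma$, agreement off $X$, and $\dg$. If $A,B\in\cL(\cE)$ and $A'$ is the class of a bounded sequence from $\cS(A)$, then lifting invertible elements gives
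\begin{equation}\label{eq:ultra}
\dist_{\fA}(B,\cS(A))\leq\dist_{\fA_\omega}(B,\cS(A')).
\end{equation}
So, in proving an upper bound for $\dist(B,\cS(A))$, we may pass to the ultrapower finitely many times, each time either keeping $A$ or replacing it with such an $A'$.

We begin with $B$. The last perturbation in the next proof resembles Riedtmann's construction of degenerations of modules \cite{Ri}.

\begin{lem}\label{split}
Let $X$ be an $\epsilon$-cover of $\Delta_\gamma(B)$. Over $\fA_\omega$ there is an operator $B'$ with $\|B-B'\|<\gamma+2\epsilon$ and $B'\sim B''\oplus N_X$, where $B''$ acts on a non-zero module and agrees with $B$ off $X$.
\end{lem}
\begin{proof}
Let $B$ act on $\cE$, let $z_1,\ldots,z_n$ be the centres of the discs, and let $D:=\bigoplus_jz_jI_\cH$. Taking one summand for each disc, choose $N=N_X$ on $\cH^n$ with $\|N-D\|\leq\epsilon$. For each $j$ choose one state that is at most $\gamma^2$ on $(B-z_j)^*(B-z_j)$ and another that is at most $\gamma^2$ on $(B-z_j)(B-z_j)^*$. Apply Lemma \ref{excise} to these $2n$ states along a dense sequence in $C^*(I,B)$. Over $\fA_\omega$ we obtain isometries $V_j,W_j:\cH\to\cE$ such that
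\[
\|(B-z_j)V_j\|\leq\gamma,\qquad\|W_j^*(B-z_j)\|\leq\gamma,
\]
and $S^*\,C^*(I,B)\,S'=0$ for any two distinct members $S,S'$ of this family. Let $V,W:\cH^n\to\cE$ be the rows $(V_j)$ and $(W_j)$, and define
\begin{align*}
B_0&:=B-\sum_j(B-z_j)V_jV_j^*-\sum_jW_jW_j^*(B-z_j),\\
B_1&:=B_0+V(N-D)V^*+W(N-D)W^*.
\end{align*}

The $2n$ terms of $B-B_0$ have mutually orthogonal ranges, and so do their adjoints. Hence $\|B-B_0\|\leq\gamma$, and $B_0$ agrees with $B$ off $X$. Also $B_0V=VD$ and $W^*B_0=DW^*$. Along the segment from $B_0$ to $B_1$, the operators are $3\times3$ upper triangular with a fixed middle entry. Their first and last diagonal entries are $D+t(N-D)$, whose spectrum lies in $X$. So $B_1$ agrees with $B$ off $X$. Moreover
\[
\|B-B_1\|\leq\gamma+\epsilon,\qquad B_1V=VN,\qquad W^*B_1=NW^*.
\]

Let $C:=B_1W-WN$ and $B':=B_1-\delta CV^*$, where $\delta>0$ and $\delta\|C\|<\epsilon$. Since $V^*W=0$ and $W^*C=0$,
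\[
B'(V+\delta W)=(V+\delta W)N,\qquad W^*B'=NW^*,\qquad W^*(V+\delta W)=\delta I.
\]
Thus $\delta^{-1}(V+\delta W)W^*$ is an idempotent commuting with $B'$, and $B'\sim B''\oplus N$, where $B''$ is the restriction of $B'$ to $\ker W^*\neq0$.

It remains to show that $B'$ agrees with $B_1$ off $X$. The closed span of $C^*(I,B)W\cH^n$ is annihilated by $V^*$, is invariant under $B_1$ and $B_1^*$, and contains the range of $C$. Hence $V^*GC=0$ for all $G\in C^*(I,B_1)$. For $\lambda\notin X$ choose a one-sided inverse $G\in C^*(I,B_1)$ of $\lambda-B_1$. Multiplying $\lambda-B_1+tCV^*$ by $G$ on the appropriate side gives $I+tGCV^*$ or $I+tCV^*G$. Each is the identity plus an operator of square zero. So $\slr(B_1-tCV^*)\subseteq X$ for all $t$, as required.
\end{proof}

For $A$, we first spread out isolated points of the spectrum that are not poles. The renorming is a variant of Rota's \cite{Rot}; compare Apostol's work on universal quasinilpotent operators \cite{Ap}.

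\begin{lem}\label{spread}
Let $Q\in\cL(\cE)$ be quasinilpotent but not nilpotent, and let $r>0$. There is a sequence in $\cS(Q)$, bounded by $r$, whose class $Q'$ over $\fA_\omega$ has infinite spectrum.
\end{lem}
\begin{proof}
By scaling we may assume $r=1$. Represent $\cL(\cE)$ irreducibly, and hence faithfully. Given $n$, choose a vector $\xi$ with $Q^n\xi\neq0$. As $p(Q)$ is invertible for each polynomial with $p(0)\neq0$, the vectors $\xi,Q\xi,\ldots,Q^n\xi$ are linearly independent. Kadison's Transitivity Theorem gives $C\in\cL(\cE)$ with $CQ^j\xi=0$ for $j<n$ and $CQ^n\xi\neq0$. For $\delta>0$ let
\[
H:=\sum_{j\geq0}(Q^j)^*(C^*C+\delta I)Q^j,\qquad Q_n:=H^{1/2}QH^{-1/2}.
\]
Since $Q^*HQ\leq H$, we have $\|Q_n\|\leq1$. Also $\|Q_n^n\|^2\geq\langle HQ^n\xi,Q^n\xi\rangle/\langle H\xi,\xi\rangle$, and this ratio tends to $1$ as $\delta\to0$. Choose $\delta$ so that $\|Q_n^n\|\geq\frac12$.

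Let $Q'$ be the class of $(Q_n)$. If $\sigma(Q')$ missed a circle $|\lambda|=s$ with $0<s<1$, then the resolvents of $Q_n$ would be bounded on it by a constant $c$ for $\omega$-almost all $n$. Since $\sigma(Q_n)=\{0\}$, Cauchy's formula would give $\|Q_n^n\|\leq cs^{n+1}$ for these $n$, a contradiction.
\end{proof}

\begin{prop}\label{upper}
Let $A$ and $B$ be operators on a non-zero module that agree off an $\epsilon$-cover $X$ of $\Delta_\gamma(B)$. Suppose each component of $X$ either contains infinitely many points of $\sigma(A)$ or has in its interior a point of $\sigma(A)$ that is not a pole. Then $\dist(B,\cS(A))\leq\gamma+2\epsilon$.
\end{prop}
\begin{proof}
We use \eqref{eq:ultra} repeatedly. Suppose a component of $X$ contains only finitely many points of $\sigma(A)$. Then $A\sim(\mu+Q)\oplus A_1$, where $\mu$ is interior to that component and $Q$ is quasinilpotent but not nilpotent. Replace $Q$ with the operator $Q'$ of Lemma \ref{spread}, with $r$ so small that the disc of radius $r$ about $\mu$ lies in $X$. The paths $\mu+tQ$ and $\mu+tQ'$ show that agreement off $X$ is retained. So we may assume that $\sigma(A)$ has infinitely many points in every component.

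Let $X_1$ be a component. It meets the left or the right spectrum of $A$ in an infinite compact set $Y$. We treat the left spectrum, the other case following by adjoints. For each $\zeta\in Y$ some state vanishes on $(A-\zeta)^*(A-\zeta)$. Hence, for every null diagonal $D$ with $\sigma(D)\subseteq Y$, Lemma \ref{excise} gives isometries $S$ with $\|AS-SD\|$ arbitrarily small. Over the ultrapower there is therefore an isometry $S$ with $AS=SN_Y$. By \eqref{eq:au} and \eqref{eq:sk},
\[
A\sim\mat{N_Y&*\\0&A_2}\dg N_Y\oplus A_2\dg(N_Y\oplus A_2)\oplus N_{X_1}.
\]
The operator $N_Y\oplus A_2$ agrees with $A$ off $X$, as is seen by scaling the corner, and it has the same spectrum as $A$ outside $X_1$. We may thus repeat the argument for the other components. We obtain $A\dg A'\oplus N_X$, where $A'$ acts on a non-zero module and agrees with $B$ off $X$.

Pass to the ultrapower once more and take $B'$ and $B''$ from Lemma \ref{split}. Theorem \ref{core} gives $A\dg A'\oplus N_X\dg B''\oplus N_X\sim B'$.
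\end{proof}

\begin{thm}\label{distance}
Let $\fA$ be a unital, simple, purely infinite C$^*$-algebra and let $A,B\in\fA$. If $A$ has no poles, then $\dist(B,\cS(A))$ is the infimum of all $\gamma\geq0$ such that
\begin{enumerate}
\item $A$ and $B$ agree off $\Delta_\gamma(B)$, and
\item every component of $\Delta_\gamma(B)$ meets $\sigma(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
If $\gamma$ satisfies (1) and (2), then Proposition \ref{upper} applies to every $\epsilon$-cover of $\Delta_\gamma(B)$. So the distance is at most $\gamma$.

Conversely, let $T\in\cS(A)$ and $\gamma:=\|T-B\|$. Then (1) holds by \eqref{eq:segment}. If (2) fails, there is a bounded, smoothly bounded open set $O$ that meets $\Delta_\gamma(B)$, whose closure misses $\sigma(T)$, and whose boundary misses $\Delta_\gamma(B)$. Every operator on the segment from $T$ to $B$ has $\partial O$ in its resolvent set. The Riesz idempotent for $O$ vanishes at $T$ and varies continuously, so $\overline{O}$ misses $\sigma(B)$. Now $m(\lambda-B)=\|(\lambda-B)^{-1}\|^{-1}$ exceeds $\gamma$ on $\partial O$, and hence on $O$ by the maximum principle. This contradicts $O\cap\Delta_\gamma(B)\neq\emptyset$.
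\end{proof}

The hypothesis on poles cannot be dropped from this formula, as one sees by taking $A=0$ and $B$ a non-zero nilpotent. When $A$ has poles we do not compute the distance, but the next section determines exactly when it is zero.

\section{Closed Similarity Orbits of Arbitrary Operators}
\label{sec:orbits}

If $K\cap\sigma(A)$ is clopen in $\sigma(A)$, let $P_K(A)$ be the corresponding Riesz idempotent and let $A_K$ be the restriction of $A$ to its range. We write $A_\lambda$ for $A_{\{\lambda\}}$. Let $J_k$ be the upper triangular nilpotent Jordan block of size $k$. Call an operator \emph{$k$-free} if it is similar to $J_k\otimes I_\cF$ for some module $\cF$. In that case $\cF$ is isomorphic to the range of the $(k-1)$th power of the operator. The following is the main result of the paper.

\begin{thm}\label{main}
Let $\fA$ be a unital, simple, purely infinite C$^*$-algebra and let $A,B\in\fA$. Then $B\in\overline{\cS(A)}$ if and only if
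\begin{enumerate}
\item $\lambda-A$ and $\lambda-B$ have the same type for all $\lambda\notin\slr(B)$ \textup{(}so that $\sigma(A)\subseteq\sigma(B)$\textup{)},
\item $[\lambda-A]_1=[\lambda-B]_1$ for all $\lambda\notin\sigma(B)$,
\item $[P_K(A)]_0=[P_K(B)]_0$ for every clopen subset $K$ of $\sigma(B)$,
\item for every such $K$ and every polynomial $p$, if $p(A)P_K(A)=0$ then $p(B)P_K(B)=0$, and
\item if $\lambda$ is isolated in $\sigma(B)$, $(A_\lambda-\lambda)^k=0$, and $B_\lambda-\lambda$ is $k$-free, then $A_\lambda-\lambda$ is $k$-free and the ranges of $(A_\lambda-\lambda)^{k-1}$ and $(B_\lambda-\lambda)^{k-1}$ have the same class in $K_0(\fA)$.
\end{enumerate}
\end{thm}

Taking $p=1$ in (4) shows that $P_K(A)\neq0$ for $K\neq\emptyset$. So the ranges of the idempotents in (3) are isomorphic, and the conclusion of (5) says that $A_\lambda\sim B_\lambda$.

In $\mathcal{O}_2$ and in type III factors with separable predual both K-groups vanish, so all equalities of classes may be omitted. The algebras of the second similarity theorem in \cite[Theorem 4.3]{Sk1} are covered as well. They have real rank zero and their non-zero projections are properly infinite and mutually equivalent, so they are simple and purely infinite.

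\begin{exam}
The $K_0$-class in (5) is not determined by the other data. If $\fA=\mathcal{M}_2(\mathcal{O}_3)$, then $K_0(\fA)=\mathbb{Z}/2$ and $[I_\fA]_0=0$. For non-zero modules $\cF_0$ and $\cF_1$ of different classes, $\cF_0^2\cong\fA\cong\cF_1^2$. The resulting $2$-free elements $J_2\otimes I_{\cF_0}$ and $J_2\otimes I_{\cF_1}$ of $\fA$ satisfy (1)--(4) in either order, but neither lies in the closed similarity orbit of the other.
\end{exam}

We first record a criterion for freeness. Suppose $T\in\cL(\cE)$ and $T^k=0$. The maps $\Phi:\cF^k\to\cE$ with $T\Phi=\Phi(J_k\otimes I_\cF)$ are exactly the rows
\[
\Phi(T,V):=(T^{k-1}V,\ldots,TV,V),\qquad V:\cF\to\cE.
\]
So $T$ is $k$-free if and only if some $\Phi(T,V)$ is invertible.

Now we check that the five conditions are necessary. Let $T_n\in\cS(A)$ converge to $B$. Conditions (1) and (2) hold because the first three types and the components of $\fA^{-1}$ are open. If $f$ is analytic near $\sigma(B)$ then $f(T_n)\to f(B)$, which gives (4). Let $P_n:=P_K(T_n)$ and $P:=P_K(B)$. The operators $PP_n+(I-P)(I-P_n)$ tend to $I$ and intertwine $P_n$ with $P$. This gives (3) and also $A_K\dg B_K$. In the situation of (5), choose $V$ with $\Phi(B_\lambda-\lambda,V)$ invertible. Then $\Phi(T,V)$ is invertible for every $T\sim A_\lambda-\lambda$ close enough to $B_\lambda-\lambda$. Hence $A_\lambda\sim B_\lambda$.

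For sufficiency, Proposition \ref{upper} leaves only nilpotent operators to be understood.

\begin{lem}\label{jordan}
Suppose $T^k=0$ and $UT^{k-1}V=I_\cF$. Then $T\sim(J_k\otimes I_\cF)\oplus T'$, where $T'$ is the restriction of $T$ to $\bigcap_{j\geq0}\ker(UT^j)$.
\end{lem}
\begin{proof}
The column $\Psi:=(U,UT,\ldots,UT^{k-1})^t$ satisfies $\Psi T=(J_k\otimes I_\cF)\Psi$. The matrix $\Psi\Phi(T,V)$ is upper triangular with identity diagonal. So the range of $\Phi(T,V)$ and the kernel of $\Psi$ are complementary invariant submodules.
\end{proof}

\begin{prop}\label{nilpotent}
Let $A$ and $B$ be operators on a non-zero module $\cE$ with $A^k=B^k=0$ and $A^{k-1}\neq0$. If $B$ is not $k$-free, then $A\dg B$.
\end{prop}
\begin{proof}
Necessarily $k\geq2$. An invertible map $\Phi(B,V)$ over $\fA_\omega$ would lift to one over $\fA$, so $B$ is not $k$-free over $\fA_\omega$. By \eqref{eq:ultra} we may work over $\fA_\omega$ throughout. Call $(J_k\otimes I_\cF)\oplus0_\cG$ a \emph{$k$-model} if $\cF$ and $\cG$ are non-zero. Let $\cZ_k$ be the class of limits of operators similar to $k$-models.

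Suppose such a model acts on a module isomorphic to $\cE$. Factor $I_{\cF\oplus\cH}$ through $A^{k-1}$. Lemma \ref{jordan} gives $A\sim(J_k\otimes I_\cF)\oplus A'$, where $A'$ is nilpotent and acts on a non-zero module of class $[\cG]_0$. Conjugating $A'$ by the square root of $\sum_jt^{-2j}(A'^j)^*A'^j$ reduces its norm to at most $t$, so $A'\dg0_\cG$. It therefore suffices to prove, by induction on $k\geq2$, that every operator $B$ with $B^k=0$ which is not $k$-free belongs to $\cZ_k$.

Assume first that $B^m=0$, where $m:=k-1$. The dominance order on nilpotent matrices \cite{Ge} gives
\[
J_k\dg J_m\oplus J_1\qquad\text{and}\qquad J_k^{\oplus(m-1)}\oplus J_1\dg J_m^{\oplus m}.
\]
The first relation shows that $(J_m\otimes I_\cF)\oplus0_\cG\in\cZ_k$ for non-zero $\cF$ and $\cG$, since $\cF$ is a proper summand of $\cG$. If $B$ is not $m$-free, then $m\geq2$ and induction gives $B\in\cZ_m\subseteq\cZ_k$. If $B\sim J_m\otimes I_\cF$, then $\cF\cong\cF\oplus\cH^m$ and the second relation gives
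\[
(J_m\otimes I_\cF)\oplus0_\cH\oplus(J_k\otimes I_{\cH^{m-1}})\dg B.
\]
So again $B\in\cZ_k$.

Now let $B$ be general. Lift $B^{k-1}(B^{k-1})^*-B^*B$, a difference of orthogonal positive operators, to a sequence of self-adjoint operators with finite spectrum. Their positive spectral projections define a projection $P$ with $BP=0$ and $PB^{k-1}=B^{k-1}$. The compression of $B$ to the range of $I-P$ has vanishing $(k-1)$th power. Repeating this, we make $B$ strictly upper triangular with respect to a decomposition $\cE=\cE_1\oplus\cdots\oplus\cE_k$, in which some summands may be zero. Let $C_j:\cE_{j+1}\to\cE_j$ be the superdiagonal entries.

A matrix of this shape is $k$-free if and only if every $C_j$ is invertible. Indeed, if all are invertible, then $\Phi(B,V)$ is invertible for the inclusion $V$ of $\cE_k$. Conversely, $\cE_1\oplus\cdots\oplus\cE_j$ lies between the range of $B^{k-j}$ and the kernel of $B^j$. These coincide for a $k$-free operator, which then induces isomorphisms between the successive quotients.

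Hence some $C_i$ is not invertible. If it is right invertible, small perturbations of it remain non-invertible. If it is not, real rank zero allows us to perturb it so that its range lies in a proper summand of $\cE_i$.

By real rank zero again, any map $C$ is a limit of maps $CQ$ with closed range and $Q$ a projection: take $Q$ from an approximate identity of projections for the hereditary subalgebra generated by $(C^*C-\delta)_+$. Apply this to $C_{k-1}$, then to the restriction of $C_{k-2}$ to the new range of $C_{k-1}$, and so on. No range is enlarged, so $C_i$ stays non-invertible. After an arbitrarily small perturbation we may thus assume that $B$ is not $k$-free and that $B^{k-1}$, whose only entry is $C_1\cdots C_{k-1}$, has closed range $\cF$.

Apply Lemma \ref{jordan} with $U$ the projection onto $\cF$. We get $B\sim(J_k\otimes I_\cF)\oplus B'$ with $(B')^{k-1}=0$. The module of $B'$ is non-zero because $B$ is not $k$-free. So $B'\in\cZ_k$ by the first case, and hence $B\in\cZ_k$.
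\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1)--(5). By (1)--(3), $A$ and $B$ agree off $\slr(B)$. Let $X$ be an $\epsilon$-cover of $\slr(B)$. Call a component $Y$ of $X$ \emph{exceptional} if $\sigma(A)\cap Y$ is a finite, possibly empty, set of poles of $A$.

Suppose $Y$ is a component for which $\sigma(A)\cap Y$ is finite. Being invertible on exactly one side is an open condition, so no $\lambda-A$ with $\lambda\in Y$ has this property. By (1),
\[
\sigma(A)\cap Y\subseteq\sigma(B)\cap Y=\slr(B)\cap Y\subseteq\operatorname{int}Y.
\]
Consequently every non-exceptional component satisfies the hypothesis of Proposition \ref{upper}, and the part $K$ of $\sigma(B)$ in the exceptional components is clopen.

The operator $A_K$ is algebraic, so $K$ is finite by (4). For $\lambda\in K$, the operators $A_\lambda$ and $B_\lambda$ act on isomorphic non-zero modules, $A_\lambda-\lambda$ is nilpotent of some order $k$, and $(B_\lambda-\lambda)^k=0$. Either (5) or Proposition \ref{nilpotent} gives $A_\lambda\dg B_\lambda$. Thus $A_K\dg B_K$.

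Let $K':=\sigma(B)\setminus K$, which we may assume is non-empty. The operators $A_{K'}$ and $B_{K'}$ act on isomorphic non-zero modules. They agree off $\slr(B_{K'})=\slr(B)\setminus K$. Indeed, the discarded summands have finite spectrum, so they change neither types nor $K_1$-classes outside $K$, and the $K_1$-classes agree at points of $K$ by continuity. The non-exceptional components form an $\epsilon$-cover of $\slr(B_{K'})$. By Proposition \ref{upper} with $\gamma=0$, some $A_1\sim A_{K'}$ is within $3\epsilon$ of $B_{K'}$.

With respect to the range of $P_{K'}(B)$ and its orthogonal complement, $B=\smat{B_{K'}&C\\0&B_2}$ with $B_2\sim B_K$. Choose $A_2\sim A_K$ within $3\epsilon$ of $B_2$. Since $A_1$ and $A_2$ have disjoint spectra, Rosenblum's Theorem gives
\[
\mat{A_1&C\\0&A_2}\sim A_1\oplus A_2\sim A.
\]
This operator is within $3\epsilon$ of $B$, and $\epsilon$ was arbitrary.
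\end{proof}

We finish with two applications. The first is the analogue of the theorem of \cite{AFV}. It contains the results of \cite{Sk2} on normal operators and projections that were mentioned in the introduction.

\begin{cor}\label{nil}
Let $\fA$ be a unital, simple, purely infinite C$^*$-algebra and let $B\in\fA$. The distance from $B$ to the nilpotent elements of $\fA$ is the infimum of all $\gamma\geq0$ such that $\Delta_\gamma(B)$ is connected and contains zero, and $\lambda-B\in\fA^{-1}_0$ for all $\lambda\notin\Delta_\gamma(B)$.

Moreover, $B$ is a limit of nilpotents if and only if these conditions hold for $\gamma=0$. The closure of the nilpotents equals $\overline{\cS(Q)}$ for every quasinilpotent $Q\in\fA$ that is not nilpotent.
\end{cor}
\begin{proof}
For any such $Q$, Theorem \ref{distance} identifies the infimum with $\dist(B,\cS(Q))$. Here Definition \ref{agree}(3) is automatic, as both spectra lie in the connected set $\Delta_\gamma(B)$. So $\overline{\cS(Q)}$ does not depend on $Q$. By Theorem \ref{main} it consists of the operators satisfying the conditions for $\gamma=0$, and in particular it contains every nilpotent. On the other hand, if $S_n:\fA^n\to\fA$ are isometries with orthogonal ranges, then $Q:=\sum_n2^{-n}S_nJ_nS_n^*$ is quasinilpotent, is not nilpotent, and is a limit of nilpotents. Hence $\overline{\cS(Q)}$ is the closure of the nilpotents.
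\end{proof}

\begin{cor}\label{algebraic}
Let $\fA$ be a unital, simple, purely infinite C$^*$-algebra and let $B\in\fA$. The distances from $B$ to the algebraic elements and to the elements with finite spectrum both equal
\[
\inf\{\gamma\geq0\mid\lambda-B\in\fA^{-1}_0\text{ for all }\lambda\notin\Delta_\gamma(B)\}.
\]
In particular, if $K_1(\fA)=0$ then $B$ is a limit of algebraic elements if and only if $\sigma(B)=\slr(B)$.
\end{cor}
\begin{proof}
If $T$ has finite spectrum, then $\lambda-T\in\fA^{-1}_0$ for all $\lambda\notin\slr(T)$. By \eqref{eq:segment}, $\gamma=\|T-B\|$ belongs to the displayed set.

Conversely, let $\gamma$ belong to this set and let $X_1,\ldots,X_n$ be the components of an $\epsilon$-cover $X$ of $\Delta_\gamma(B)$. Then $\sigma(B)\subseteq X$. Choose $z_j\in X_j$ and let $\cE_j$ be the range of $P_{X_j}(B)$. The operator $\bigoplus_j(N_{X_j}\oplus z_jI_{\cE_j})$ is unitarily equivalent to some $A\in\fA$, which has spectrum $X$ and agrees with $B$ off $X$. By Proposition \ref{upper}, $\dist(B,\cS(A))\leq\gamma+2\epsilon$. Since $A$ is a limit of normal operators with finite spectrum, every element of $\cS(A)$ is a limit of algebraic elements. The last assertion follows because $\bigcap_{\gamma>0}\Delta_\gamma(B)=\slr(B)$.
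\end{proof}

\end{document}
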